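\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Optimal Sparse Suffix Tree Construction by Multiway Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sparse suffix tree is the compacted trie of $b$ chosen suffixes of a text of length $n$.
Gawrychowski and Kociumaka [SODA 2017] proved that a Monte Carlo algorithm can build it from a read-only text
in $\Oh(n)$ time and $\Oh(b)$ words of space.
We give a short proof of this theorem, for all $b$ and with the same guarantees.

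Our algorithm is a multiway merge.
Radix sorting and one ordinary suffix array split the suffixes into at most $\ceil{n/b}$ sorted lists.
With so few lists, their heads can be kept in a plain Patricia trie,
and each suffix costs $\Oh(n/b)$ steps and one longest common extension (LCE) query.
We also show directly how to answer these queries in $\Oh(n/b)$ time after linear-time preprocessing,
using one difference cover in place of a recursive hierarchy of covers.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A text index often needs to represent only some of the suffixes of the text.
For this purpose, K\"arkk\"ainen and Ukkonen~\cite{KU96} introduced the sparse suffix tree,
which stores $b$ selected suffixes in $\Oh(b)$ words.
Pruning the full suffix tree yields it in linear time, but requires space proportional to the length $n$ of the text.
The challenge is to stay within $\Oh(b)$ words throughout the construction.

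For arbitrary suffixes, Bille et al.~\cite{BFGKSV16} achieved this in $\Oh(n\log^2 b)$ time,
and I et al.~\cite{IKK14} in $\Oh(n\log b)$ time.
Gawrychowski and Kociumaka~\cite{GK17} reached the optimal $\Oh(n)$ bound with a Monte Carlo algorithm.
Later solutions based on locally consistent parsing give other guarantees.
The Las Vegas algorithm of Birenzwige et al.~\cite{BGP20} takes $\Oh(n)$ time,
with high probability if $b=\Omega(\log^2 n)$ and in expectation otherwise.
The deterministic algorithm of Kosolobov and Sivukhin~\cite{KS24} takes $\Oh(n\log_b n)$ time for $b=\Omega(\log^2 n)$.
All these algorithms with linear running time are intricate.
This led Ayad et al.~\cite{ALPV26} to design simple alternatives, which, however, need $\Oh(n\log b)$ time in the worst case.

\paragraph{Our contribution.}
We give a simple proof of the main theorem of~\cite{GK17}:
for every $b$, the sparse suffix tree can be built in $\Oh(n)$ worst-case time and $\Oh(b)$ space,
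correctly with high probability (\cref{thm:main}).
The proof consists of four short lemmas.
It relies only on radix sort, Karp--Rabin fingerprints, and textbook facts about ordinary suffix arrays.

The first two lemmas reduce the problem to $\Oh(b)$ longest common extension (LCE) queries,
deterministically, in $\Oh(n)$ time and $\Oh(b)$ space.
We have not found this reduction in the literature.
It works with any LCE data structure; for instance, it derives the sparse suffix tree bounds of~\cite{BGP20,KS24} quoted above from their LCE structures alone.
The other two lemmas reprove the Monte Carlo LCE trade-off of~\cite{GK17}.
We do not revisit the complementary verification procedure of that paper.

\paragraph{Model.}
As in~\cite{GK17}, we use a word RAM with $\Theta(\log n)$-bit words, and the alphabet is $\{1,\ldots,\sigma\}$ with $\sigma=n^{\Oh(1)}$.
The text is read-only and does not count towards the space, which is measured in words.

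\paragraph{Previous and our techniques.}
Let $\tau=\ceil{n/b}$. We can afford $\Oh(\tau)$ time per suffix, which is the cost of a single LCE query.
Sorting by comparisons thus loses a logarithmic factor.
To avoid it, the algorithm of~\cite{GK17} builds an intermediate trie over fingerprints of blocks, in $\tau$ rounds with rolling fingerprints.
For large $b$, each round constructs a suffix tree and merges a part of it into the trie along an Euler tour; small $b$ is handled by another procedure.
A final stage converts the trie to the lexicographic one.
The algorithms of~\cite{BGP20,KS24} instead select positions according to the content of the text,
and they need special treatment for its periodic regions.

Our observation is that an LCE query is worth more than a comparison.
The blind search in a Patricia trie~\cite{Mor68,FG99} locates a suffix among $k$ others using \emph{one} query and $\Oh(k)$ further steps,
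which is within budget for $k\le\tau$.
Hence we can merge $\tau$ sorted lists, and the residue classes modulo $\tau$ are $\tau$ lists that are easy to sort.
Both ingredients have precedents.
K\"arkk\"ainen et al.~\cite{KSB06} sort residue classes and then merge them by comparisons,
and Arge et al.~\cite{AFGV97} use tries of this kind to merge strings in external memory.

For LCE queries we follow Bille et al.~\cite{BGKLV15},
who handle answers below $\tau^2$ with non-uniformly sampled fingerprints and longer answers with a difference cover~\cite{Mae85,BK03}.
\Cref{lem:short} is a version of their first component, which we prove in full.
Their second component needs the suffixes in the cover to be sorted, and in~\cite{GK17} this is done in linear time by a recursion over a sequence of covers.
We avoid sorting these suffixes.
LCE queries depend only on equality, so the usual reduced string of a difference cover~\cite{KSB06,GKRW16} may use fingerprints as its characters.

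\section{Preliminaries}\label{sec:preliminaries}

The text is $T=T[0]\cdots T[n-1]$, and $T[x..y)$ stands for $T[x]\cdots T[y-1]$.
We set $T[x]=0$ for $x\ge n$ and regard the suffix $S_i=T[i]T[i+1]\cdots$ as an infinite string; this preserves the lexicographic order.
For distinct $i,j\in\{0,\ldots,n\}$, let $\LCE(i,j)$ be the length of the longest common prefix of $S_i$ and $S_j$.
Note that $\LCE(i,j)\le n-\max(i,j)$.

The input set $B\subseteq\{0,\ldots,n-1\}$ has size $b\ge1$, and we identify positions with their suffixes. Throughout,
\[ \tau=\ceil{n/b} \quad\text{and}\quad L=\tau^2, \qquad\text{so that}\quad n\le b\tau<2n. \]
Given $B$ in lexicographic order and the LCE values of neighbors,
the sparse suffix tree is assembled in $\Oh(b)$ time by a standard left-to-right pass~\cite{CHL07}.
It therefore suffices to compute this order and these values.

\paragraph{Sorting and suffix arrays.}
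If $b>\tau$, then $b^2>n$, so integers bounded by $n^{\Oh(1)}$ have $\Oh(1)$ digits in base $b$. Radix sort gives the following.

\begin{fact}\label{fct:radix}
If $b>\tau$, then $\Oh(b)$ items, whose keys are tuples of $\Oh(1)$ non-negative integers bounded by $n^{\Oh(1)}$,
can be stably sorted in $\Oh(b)$ time and space.
\end{fact}

\begin{fact}[\cite{KSB06,KLAAP01,BF00}]\label{fct:sa}
For a string of length at most $m$ over $\{1,\ldots,m\}$, one can deterministically compute in $\Oh(m)$ time and space
its suffix array and a structure that returns the length of the longest common prefix of any two of its suffixes in $\Oh(1)$ time.
\end{fact}

\paragraph{Karp--Rabin fingerprints.}
Fix an integer constant $c\ge1$ and a prime $p=n^{\Oh(1)}$ with $p>\max(\sigma,n^{c+4})$, and draw $z$ uniformly from $\{1,\ldots,p-1\}$.
For $0\le x\le y\le n$, the fingerprint~\cite{KR87} of $T[x..y)$ is
\[ \phi(x,y)=\sum_{t=0}^{y-x-1}T[x+t]\,z^t \bmod p. \]
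Two unequal fragments of the same length have the same fingerprint only if $z$ is a root of a nonzero polynomial of degree less than $n$.
There are at most $n^3$ such pairs.
Hence, with probability at least $1-n^{-c}$, none of them collides, and we then call $\phi$ \emph{collision-free}.

Let $\Phi(x)=(\phi(0,x),z^x,z^{-x})$, with arithmetic modulo $p$.
In constant time, we can compute $\Phi(x+1)$ from $\Phi(x)$,
and $\phi(x,y)=z^{-x}(\phi(0,y)-\phi(0,x))$ from $\Phi(x)$ and $\Phi(y)$.

\section{Monte Carlo Algorithm}\label{sec:algorithm}

We split $B$ into sorted lists in \cref{sec:lists} and merge them in \cref{sec:merge}.
\Cref{sec:lce} supplies the LCE queries, and \cref{sec:summary} puts the pieces together.

\subsection{Splitting into Sorted Lists}\label{sec:lists}

Suffixes with the same residue modulo $\tau$ reach a multiple of $\tau$ after the same number of characters.
Their order thus follows from short prefixes and from the order of evenly spaced suffixes.

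\begin{lemma}\label{lem:lists}
In $\Oh(n)$ time and $\Oh(b)$ space, $B$ can be partitioned into at most $\tau$ lexicographically sorted lists.
\end{lemma}

\begin{proof}
If $b\le\tau$, we return singletons. Assume that $b>\tau$, and let $A=\{0,\tau,2\tau,\ldots,\ceil{n/\tau}\tau\}$, so that $|A|\le b+1$.
We sort the positions $x\in A\cup B$ by the strings $T[x..x+\tau)$,
applying \cref{fct:radix} once per character, from the last to the first.
Comparing neighbors then gives the rank $\rho(x)$ of $T[x..x+\tau)$ among the distinct strings.
This takes $\Oh(b\tau)=\Oh(n)$ time and $\Oh(b)$ space.

Consider the string $\rho(0)\rho(\tau)\cdots\rho(\ceil{n/\tau}\tau)$.
Its last character represents $0^\tau$ and occurs only once.
So any two of its suffixes have a mismatch, and the first mismatch orders them in the same way as the corresponding suffixes of $T$.
\Cref{fct:sa} therefore yields, for each $x\in A$, the rank $r(x)$ of $S_x$ among the suffixes in $A$.

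For $i\in B$, let $i^+=\ceil{i/\tau}\tau\in A$.
If $i\equiv j\pmod\tau$, then $i^+-i=j^+-j<\tau$.
Consequently, the order of $S_i$ and $S_j$ is that of $\rho(i)$ and $\rho(j)$ if these differ, and that of $r(i^+)$ and $r(j^+)$ otherwise.
Sorting $B$ by the triples $(i\bmod\tau,\,\rho(i),\,r(i^+))$ produces one sorted list per residue.
\end{proof}

\subsection{Merging the Lists}\label{sec:merge}

\begin{lemma}\label{lem:merge}
Given a partition of $B$ into $k$ sorted lists, we can sort $B$ using at most $b$ LCE queries,
$\Oh(bk)$ additional time, and $\Oh(b)$ space.
\end{lemma}

\begin{proof}
We keep the first remaining suffix of each list in a compacted trie.
Each suffix is cut just after its first $0$, so it ends in a leaf, which records its position and its list.
Every node stores its string depth and a sorted list of outgoing edges, and every edge stores only its first character.
The trie has $\Oh(k)$ nodes, so a walk from the root takes $\Oh(k)$ time, including the scans of the edge lists.

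After inserting the head of each list, we repeat the following $b$ times.
We output and delete the leftmost leaf, dissolve its parent if that is a non-root node left with one child,
and insert the next suffix from the same list, if there is one.
It remains to insert $S_i$ into a non-empty trie using one query and $\Oh(k)$ time.

Walk down from the root. At a node of string depth $d$, take the edge starting with $T[i+d]$ if it exists, and any edge otherwise.
Let $S_j$ be the leaf reached, and query $\ell=\LCE(i,j)$.
We claim that no suffix $S_{j'}$ in the trie has $\LCE(i,j')>\ell$.
Indeed, such a suffix would satisfy $\LCE(j,j')=\ell$, so the paths to $S_j$ and $S_{j'}$ would part at a node of string depth $\ell$.
There, the edge towards $S_{j'}$ starts with $T[j'+\ell]=T[i+\ell]$, so the walk would have taken it and missed $S_j$.

Thus $S_i$ branches off the path to $S_j$ at string depth $\ell$.
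If this point lies inside an edge, we subdivide the edge; its lower part starts with $T[j+\ell]$.
We then attach the new leaf by an edge starting with $T[i+\ell]$.
\end{proof}

\subsection{LCE Queries}\label{sec:lce}

Both lemmas below assume that $\phi$ is collision-free.

\subsubsection{Short answers}

We first compute $\LCE_L(i,j)=\min(\LCE(i,j),L)$ by binary search.
Following Bille et al.~\cite{BGKLV15}, we store more fingerprints in blocks whose numbers are divisible by higher powers of two,
so that the costs of the search steps form a convergent series.

\begin{lemma}\label{lem:short}
After preprocessing in $\Oh(n)$ time and $\Oh(b)$ space, any value $\Phi(x)$ or $\LCE_L(i,j)$ can be computed in $\Oh(\tau)$ time.
\end{lemma}

\begin{proof}
For $0\le m\le n/\tau$, \emph{block} $m$ consists of the positions $x\le n$ with $\floor{x/\tau}=m$.
In one scan of $T$, we store $\Phi$ at the start of every block.
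Advancing from there gives any $\Phi(x)$ in $\Oh(\tau)$ time.

We also build a table for each $k\ge0$ with $2^k\le n/\tau$.
It covers the at most $b/2^k$ blocks whose numbers are positive multiples of $2^k$.
In each of them, it stores $\Phi$ at every $\ceil{\tau/(k+1)^2}$-th position, beginning with the first.
Within these blocks, any $\Phi(x)$ is then available in $\Oh(1+\tau/(k+1)^2)$ time.
The tables take $\Oh(\sum_k (k+1)^2b/2^k)=\Oh(b)$ space and are filled in $\Oh(\sum_k \tau b/2^k)=\Oh(n)$ time.

Consider a query $(i,j)$.
By comparing fewer than $\tau$ pairs of characters, we either find a mismatch or advance both positions until $i$ is a multiple of $\tau$.
The original answer is the number of characters skipped plus the new answer, capped at $L$.
So assume that $\tau$ divides $i$, compute $\Phi(j)$, and let
\[ m_0=\floor{j/\tau}, \qquad m^*=m_0+\floor{\LCE_L(i,j)/\tau}\le m_0+\tau. \]
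It suffices to find $m^*$, since at most $\tau$ more character comparisons then give the answer.

If $m'>m_0$ is a multiple of $2^k$, we can test whether $m'\le m^*$ in $\Oh(1+\tau/(k+1)^2)$ time.
Indeed, for $\ell=(m'-m_0)\tau$, this holds if and only if $\ell\le\min(L,\,n-\max(i,j))$ and $\phi(i,i+\ell)=\phi(j,j+\ell)$.
When the inequality holds, $i$ and $i+\ell$ are starts of blocks, and $j+\ell$ lies in block $m'$, which table $k$ covers.

Set $m=m_0$. For $k=\ceil{\log_2\tau},\ldots,1,0$, let $m'$ be the smallest multiple of $2^k$ greater than $m$, and set $m=m'$ if $m'\le m^*$.
Before step $k$, the interval $(m,m^*]$ contains at most one multiple of $2^k$, and so after the step it contains none.
For the first step, this holds because $m^*-m_0\le\tau\le 2^k$.
For later steps, it holds because the interval no longer contains a multiple of $2^{k+1}$.
Hence $m=m^*$ at the end, and the total time is $\sum_{k=0}^{\ceil{\log_2\tau}}\Oh(1+\tau/(k+1)^2)=\Oh(\tau)$.
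\end{proof}

\subsubsection{Long answers}

\begin{lemma}\label{lem:long}
After preprocessing in $\Oh(n)$ time and $\Oh(b)$ space, any value $\LCE(i,j)$ can be computed in $\Oh(\tau)$ time.
\end{lemma}

\begin{proof}
We build the structure of \cref{lem:short}.
If $b\le\tau$, then $L\ge b\tau\ge n$ and nothing else is needed.
Assume that $b>\tau$, and consider the difference cover
\[ D=\{x\in\{0,\ldots,n\} : x\bmod\tau=0 \ \text{ or }\ x\bmod L<\tau\}. \]
It consists of fewer than $2\tau$ residue classes modulo $L$, and $|D|\le(n/\tau+1)+\tau(n/L+1)\le3b$.

The \emph{name} of $x\in D$ is $\phi(x,x+L)$ if $x+L\le n$, and the unique value $p+x$ otherwise.
By \cref{lem:short}, computing all names takes $\Oh(b\tau)=\Oh(n)$ time.
Let $R$ be the string of names listed in the order of the pairs $(x\bmod L,\,x)$.
We form $R$ and replace the names by their ranks using \cref{fct:radix}, and then we preprocess $R$ using \cref{fct:sa}.
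We also list where each residue class begins in $R$, so that the index of any $x\in D$ can be found in $\Oh(\tau)$ time.

For distinct $x,y\in D$, let $q=\floor{\LCE(x,y)/L}$.
Since $\max(x,y)+qL\le n$, the suffixes of $R$ at the indices of $x$ and $y$ begin with the names of
$x,x+L,\ldots,x+qL$ and of $y,y+L,\ldots,y+qL$, respectively.
The first $q$ pairs of names are fingerprints of equal fragments.
The names in the last pair differ, because they are fingerprints of unequal fragments or one of them is unique.
So one query on $R$ returns $q$.

Given $(i,j)$, we first compute $\LCE_L(i,j)$ and return it if it is less than $L$. Otherwise, let
\[ h=\bigl(((i-j)\bmod\tau)-i\bigr)\bmod L, \qquad x=i+h, \qquad y=j+h. \]
Then $x\bmod L=(i-j)\bmod\tau<\tau$ and $y\equiv j+(i-j)-i\equiv0\pmod\tau$.
Moreover, $h<L\le\LCE(i,j)$ implies $x,y\le n$, so $x,y\in D$.
We obtain $q$ from $R$ and return
\[ \LCE(i,j)=h+qL+\LCE_L(x+qL,\,y+qL). \qedhere \]
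\end{proof}

\subsection{Summary}\label{sec:summary}

\begin{theorem}\label{thm:main}
For every constant $c$, there is an algorithm that, given a read-only text of length $n$ and any $b$ of its suffixes,
runs in $\Oh(n)$ time and $\Oh(b)$ space in the worst case,
and outputs their sparse suffix tree with probability at least $1-n^{-c}$.
\end{theorem}

\begin{proof}
Suppose that $\phi$ is collision-free, which happens with probability at least $1-n^{-c}$.
We build the structure of \cref{lem:long}, split $B$ into $k\le\tau$ sorted lists by \cref{lem:lists}, and merge them by \cref{lem:merge}.
Another $b-1$ queries give the LCE values of neighbors, from which we assemble the tree.
There are fewer than $2b$ queries, so the total time is $\Oh(n+b\tau)=\Oh(n)$, and every step uses $\Oh(b)$ space.
To keep these bounds even when fingerprints collide, we halt the algorithm if it is about to exceed them.
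\end{proof}

\end{document}
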